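\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\w}{\omega}
\newcommand{\PH}{\mathcal H}
\newcommand{\CM}{\overline{\mathcal M}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{\bf Family Gromov-Witten Invariants with Point Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that point constraints can replace the compactness hypothesis in Lee's construction of family Gromov-Witten invariants of K\"ahler surfaces. For a class of type $(1,1)$, $p_g$ points are enough. For an arbitrary class, a number quadratic in the size of its $(2,0)$ part is enough, and the invariants are then unchanged by deformations that destroy its Hodge type. The quadratic growth is optimal, and without constraints deformation invariance is false.
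\end{abstract}

On a K\"ahler surface $X$ with $p_g\geq 1$, the ordinary Gromov-Witten invariants miss most holomorphic curves, because the moduli space has virtual dimension $p_g$ less than the one predicted by linear systems. Bryan and Leung \cite{BL} corrected this for K3 surfaces by using the twistor family. Lee \cite{L} found a correction that makes sense on every such surface. Let $\PH$ be the space of real parts of holomorphic 2-forms. Each $\al\in\PH$ determines an almost complex structure $J_\al$, and one counts pairs $(f,\al)$ with
\begin{equation}\label{eq}
\overline\partial_{J_\al}f=0 .
\end{equation}

Since $\al$ can run off to infinity, Lee's main theorem \cite[Theorem 0.1]{L} carries a hypothesis. Fix a genus $g$ and a class $A$, and let $C(J)$ be the supremum of $E(f)+\|\al\|$ over all solutions, where $E$ is the energy. If $C(J)$ is finite the family invariants are defined, and they are constant along deformations on which it stays bounded. For surfaces of general type, Lee verifies this only for certain classes of type $(1,1)$. In algebraic geometry, Kool and Thomas \cite{KT1} construct reduced invariants for $(1,1)$ classes under a transversality condition (see also \cite{Pr}). Their invariance, too, is under deformations within the Hodge locus, where $A$ has type $(1,1)$. That locus can have many components, and these results do not compare one component with another.

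\bigskip

We drop the hypothesis on $C(J)$, and instead require the curves to pass through $n$ points. Put $\|\al\|^2=\int_X\al\wedge\al$ and
$$
\tau(A)=\max\{\al(A)\ |\ \al\in\PH,\ \|\al\|=1\}.
$$
This is the norm of $A^{2,0}+A^{0,2}$, so it vanishes exactly when $A$ has type $(1,1)$. A curve through $n$ well-spread points has area at least of order $\sqrt n$. We will see that this forces a solution of (\ref{eq}) with $\|\al\|\le 1$ to have $\|\al\|=O(\tau(A)/\sqrt n)$. For large $n$ the solutions in the open unit ball of $\PH$ therefore form a compact set, whatever happens at infinity, and we can count them.

\begin{theorem}\label{main}
Let $(J_s,\w_s)$, $0\le s\le1$, be a smooth path of K\"ahler structures on a closed surface $X$ with $p_g\ge1$. There is a constant $N$, depending only on the path, with the following property. Let $A\in H_2(X,\Z)$ be nonzero, let $g,k,n\geq0$, and suppose that either

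\smallskip
(a) \ $A$ has type $(1,1)$ for every $s$, and $n\ge p_g$, or

\smallskip
(b) \ $n\ge N\,(1+\tau_s(A)^2)$ for every $s$.

\smallskip\noindent
Then the family GW invariants with $n$ point constraints
$$
GW^{s}_{g,k}(X,A;n)\ \in\ H_*(\CM_{g,n+k}\times X^k;\Q)
$$
are well-defined and independent of $s$. If $A$ has type $(1,1)$ for $J_s$, they count only $J_s$-holomorphic maps. If in addition $C(J_s)$ is finite, they equal Lee's invariants with $n$ point insertions.
\end{theorem}

Part (a) develops an idea of Lee, who used the dimension of the canonical system to treat $(1,1)$ classes with $g-1\geq K\cdot A$ on minimal surfaces of general type \cite[Proposition 0.3]{L}. When all constraints are points we have $n=g-1-K\cdot A+p_g$, and his inequality is $n\ge p_g$. Part (b) is the main new result. It makes no assumption on the Hodge type of $A$, and $N$ depends neither on $A$ nor on $g$. This uniformity has the following consequence.

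\begin{cor}\label{cor}
Suppose that $H\in H_2(X,\Z)$ has type $(1,1)$ along the whole path, and let $A$ be any class.

\smallskip
(a) There is an $n_0$, independent of $m,g,k$, such that for $n\ge n_0$ the invariants $GW^s_{g,k}(X,A+mH;n)$ of the nonzero classes $A+mH$ are defined and independent of $s$.

\smallskip
(b) Suppose also that for no $s$ is $H$ a nonnegative real combination of the components of a canonical divisor. Then there is an $m_0$, independent of $g,k$, such that for $m\ge m_0$ the same holds for all $n\ge0$.
\end{cor}

For example, let $H$ be a polarization and let $A$ have type $(1,1)$ at the two ends of the path. The ends may lie on different components of the Hodge locus. Their virtual counts of genus $g$ curves in the class $A+mH$ through $g-1-K\cdot(A+mH)+p_g$ points then agree, except possibly for the lowest $n_0$ genera in which this number is nonnegative. G\"ottsche's formula \cite{Tz,KST} gives such an agreement for a number of nodes at most linear in $m$. Here the number of nodes may be quadratic in $m$. Kool and Thomas \cite{KT2} proved that the reduced stable pair invariants of a surface are topological, which suggests statements of this kind, but their theorem does not cover stable maps.

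\medskip

One would like to remove the constraints altogether. This is impossible.

\begin{theorem}\label{sharp}
(a) There is a fixed path of K\"ahler structures on a K3 surface, and there are classes $A$ with $T=\max_s\tau_s(A)$ arbitrarily large, such that for $g=n=1+T^2/2$ the invariant is $\pm1$ at one end and $0$ at the other. At both ends $A$ has type $(1,1)$ and $C(J)$ is finite.

\smallskip
(b) There is a path of elliptic surfaces with $p_g=1$, and a path of smooth sextics in $\PP^3$, each with a class $A$ and a genus $g$ such that $A$ has type $(1,1)$ throughout, $C(J_s)$ is finite for all but one $s$, and Lee's invariant is $\pm1$ at one end and $0$ at the other.

\smallskip
(c) If $|K|$ contains a smooth connected curve, then the space of solutions of (\ref{eq}) with $A=K$ and $g=K^2+1$ through $p_g-1$ general points is not compact.
\end{theorem}

Thus the bound in Theorem \ref{main}(b) is optimal up to the value of $N$. No extension of Lee's invariants to all $(1,1)$ classes is invariant under all deformations preserving the Hodge type. The number $p_g$ in Theorem \ref{main}(a) is optimal for compactness, and when $p_g=1$ it is also optimal for invariance. We do not know whether it is optimal for invariance when $p_g>1$. Nor do we know whether $p_g$ points suffice for {\em polarized} deformations that leave the Hodge locus. The path in Theorem \ref{sharp}(a) is not polarized.

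\medskip

Section 1 collects the facts about the area of solutions that we need. Section 2 constructs configurations of points that keep solutions off the unit sphere of $\PH$. Section 3 defines the invariants and proves Theorem \ref{main} and Corollary \ref{cor}. Section 4 contains the examples that prove Theorem \ref{sharp}. The appendix shows that the sextic example also applies to the invariants of Kool and Thomas.

\section{The area of $(J,\al)$-holomorphic maps}

Let $(X,J,\w)$ be a closed connected K\"ahler surface with $p_g\ge1$. Throughout, $A\neq0$ and stable maps have connected domains. We first recall the setup of \cite[Section 1]{L}. For $\al\in\PH$ define $K_\al$ by $\langle u,K_\al v\rangle=\al(u,v)$. This endomorphism is skew-adjoint, anticommutes with $J$, and satisfies $K_\al^2=-|\al|^2$; the last equation fixes our pointwise norm. Then
\begin{equation}\label{Ja}
J_\al=\frac{1-|\al|^2}{1+|\al|^2}\,J-\frac{2}{1+|\al|^2}\,K_\al
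\end{equation}
is an orthogonal almost complex structure. The zero set of a nonzero $\al$ is the support of a canonical divisor, and $J_\al=J$ there.

For a $J_\al$-holomorphic map $f$, let $d\mu=\frac12|df|^2dv$ be the induced area measure on the domain. The next lemma restates \cite[Corollary 1.4]{L}.

\begin{lemma}\label{area}
If $f$ is a $J_\al$-holomorphic stable map representing $A$, then $f^*(\w+\al)=d\mu$. In particular $E(f)=\w(A)+\al(A)$. Moreover,
\begin{equation}\label{key}
\int\frac{2|\al|^2}{1+|\al|^2}\,d\mu\ =\ \al(A)\ \le\ \|\al\|\,\tau(A).
\end{equation}
\end{lemma}

\begin{proof}
For a unit vector $u$ we have $\langle Ju,K_\al u\rangle=0$, so (\ref{Ja}) gives
$$
\w(u,J_\al u)=\frac{1-|\al|^2}{1+|\al|^2},\qquad \al(u,J_\al u)=\frac{2|\al|^2}{1+|\al|^2}.
$$
The sum is 1. Now integrate, using that $\w$ and $\al$ are closed.
\end{proof}

The same computation shows that $\w+\al$ tames $J_\al$. Solutions of fixed genus and class with $\|\al\|\le1$ have bounded energy, so Gromov compactness \cite{PW,IS} applies to them.

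\begin{lemma}[{\cite[Theorem 2.4]{L}}]\label{hodge}
If $A$ has type $(1,1)$, then $(f,\al)$ solves (\ref{eq}) if and only if $f$ is $J$-holomorphic and $\al$ vanishes at every point of its image.
\end{lemma}

\begin{proof}
For a solution, $\al(A)=0$ and (\ref{key}) show that $\al$ vanishes on the image of each nonconstant component. These images cover the image of $f$, since the domain is connected. Both implications now follow because $J_\al=J$ where $\al=0$.
\end{proof}

From now on fix a path $(J_s,\w_s)$ as in Theorem \ref{main}; it may be constant. The space $\PH_s$ consists of the self-dual harmonic forms orthogonal to $\w_s$. These spaces have constant dimension $b^+-1=2p_g$, so they form a smooth vector bundle over $[0,1]$. It is oriented by the complex structure of $H^{2,0}$. We omit $s$ from the notation when no confusion can result.

We need the standard monotonicity lemma (see \cite{S}), with a constant that is uniform in our parameters.

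\begin{lemma}\label{mono}
Let $Q\cong[0,1]^4$ be a closed coordinate cube in $X$. There is a $c_1>0$ with the following property. Let $s\in[0,1]$ and $\|\al\|\le1$, and let $f$ be a nonconstant $J_\al$-holomorphic stable map whose image contains the center of a Euclidean ball $B_r\subset Q$. Then $\mu(f^{-1}B_r)\ge c_1r^2$.
\end{lemma}

\begin{proof}
On $Q$ the metrics are uniformly equivalent to the Euclidean one, and the forms $\w+\al$ are uniformly bounded. Work on the normalization of the domain. For $0<\rho\le r$ put $a(\rho)=\mu(f^{-1}B_\rho)$. This is positive, since a nonconstant component passes through the center.

For almost every $\rho$, the boundary of $f^{-1}B_\rho$ is a finite union of circles. Let their images have Euclidean lengths $l_j$, with sum $l$. Coning the $j$th loop from one of its points gives a disk in $\overline B_\rho$ of Euclidean area at most $l_j^2$. The form $\w+\al$ is exact on $Q$, so Stokes' theorem and Lemma \ref{area} give $a(\rho)\le c\,l^2$. The coarea formula gives $a'(\rho)\ge c'l$ almost everywhere. The constants $c,c'>0$ depend only on $Q$ and the path. Hence $(\sqrt a)'\ge c'/(2\sqrt c)$ almost everywhere. Since $\sqrt a$ is nondecreasing, the lemma follows by integration.
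\end{proof}

\section{Curves through many points}

Fix a class $A$ and a genus $g$.

\begin{defn}
A tuple $p\in X^n$ is a {\em barrier} if there is no $J_\al$-holomorphic stable map of genus $g$ and class $A$, with $\|\al\|=1$, whose image contains every entry of $p$. Entries may repeat, and $n=0$ is allowed.
\end{defn}

A tuple that contains a barrier among its entries is again a barrier. By Gromov compactness, the pairs $(s,p)$ such that $p$ is a barrier for $(J_s,\w_s)$ form an open subset of $[0,1]\times X^n$. We give three sources of barriers.

\begin{prop}\label{b1}
If $A$ has type $(1,1)$ and $n\ge p_g$, then the set of barriers in $X^n$ is nonempty and connected.
\end{prop}

\begin{proof}
Let $Z\subset X^n$ be the set of tuples at which some nonzero holomorphic 2-form vanishes. This is the locus where the evaluation map $H^0(K_X)\to\bigoplus_i K_{X,p_i}$ is not injective, so it is analytic. It is a proper subset, because we can choose $p_g$ points in turn so that each lowers the dimension of the space of forms vanishing at the preceding ones. Hence $X^n\setminus Z$ is connected and dense. By Lemma \ref{hodge} it consists of barriers, and any set containing a connected dense set is connected.
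\end{proof}

The next estimate is the heart of the paper. Forcing area by point constraints is familiar from Gromov's work on symplectic embeddings \cite{Gr}. What makes it useful here is that the right-hand side of (\ref{key}) is linear in $\al$ and involves only $\tau(A)$, while the left-hand side is quadratic in $\al$.

\begin{prop}\label{b2}
There is a constant $c_2$, depending only on the path, with the following property. For every $s$ and every integer $\ell\ge1$ there is a set $P\subset X$ of at most $p_g\ell^4$ points such that each solution $(f,\al)$ through $P$ with $\|\al\|\le1$, of any genus and any class $A$, satisfies
\begin{equation}\label{gap}
\|\al\|\ \le\ c_2\,\tau_s(A)/\ell^2 .
\end{equation}
Consequently, for every $s$, $A$ and $g$ there is a barrier with at most $8p_g(1+c_2^2\tau_s(A)^2)$ entries.
\end{prop}

\begin{proof}
Fix $s_0$. As in the preceding proof, choose $q_1,\dots,q_{p_g}$ so that no nonzero element of $\PH_{s_0}$ vanishes at all of them. The unit sphere of $\PH_{s_0}$ is compact. Hence there are a number $\delta>0$, closed coordinate cubes $Q_j$ around the $q_j$, and a neighborhood $I$ of $s_0$ such that, for each $s\in I$ and $\al\in\PH_s$,
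\begin{equation}\label{lower}
|\al|\ge\delta\|\al\|\quad\mbox{on all of }Q_j,\mbox{ for at least one }j .
\end{equation}
Finitely many such neighborhoods cover $[0,1]$, so it is enough to find $c_2$ for $s\in I$. Let $c_1$ be a constant for which Lemma \ref{mono} holds on every $Q_j$.

Divide each $Q_j$ into $\ell^4$ equal cubes, and let $P$ be the set of all their centers. Let $(f,\al)$ be a solution through $P$ with $0<t=\|\al\|\le1$, and take $j$ as in (\ref{lower}). The $\ell^4$ open balls of radius $1/(2\ell)$ inscribed in the small cubes of $Q_j$ are disjoint. Lemma \ref{mono} therefore gives $\mu(f^{-1}Q_j)\ge c_1\ell^2/4$. The function $x\mapsto 2x/(1+x)$ is increasing, so (\ref{key}) yields
$$
t\,\tau_s(A)\ \ge\ \frac{2\delta^2t^2}{1+\delta^2}\cdot\frac{c_1\ell^2}{4}.
$$
This is (\ref{gap}) with $c_2=2(1+\delta^2)/(c_1\delta^2)$.

Finally, take $\ell=\lfloor\sqrt{c_2\tau_s(A)}\rfloor+1$. Then (\ref{gap}) excludes $\|\al\|=1$, and $\ell^4\le8(1+c_2^2\tau_s(A)^2)$.
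\end{proof}

In directions away from the canonical divisors, no points are needed.

\begin{prop}\label{b3}
Let $H\in H_2(X,\R)$ have type $(1,1)$ for every $s$. Suppose that for no $s$ is $H$ a nonnegative combination of the components of a canonical divisor; in particular $H\ne0$. Then $H$ has a neighborhood $U$ such that the empty tuple is a barrier for every $s$, every $g$, and every integral class in $(0,\infty)\cdot U$.
\end{prop}

\begin{proof}
Otherwise there are solutions $(f_i,\al_i)$ for $J_{s_i}$, with $\|\al_i\|=1$, whose classes satisfy $A_i/\lambda_i\to H$ for some $\lambda_i>0$. We may assume that $s_i\to s$ and $\al_i\to\al\in\PH_s$. Push the area measure of $f_i$ forward to the bundle of oriented 2-planes in $TX$ by the tangent plane map, and divide by $\lambda_i$. By Lemma \ref{area} the resulting measures have bounded mass, so a subsequence converges weakly to a measure $\nu$ concentrated on $J_\al$-complex lines.

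Dividing (\ref{key}) by $\lambda_i$ and passing to the limit gives
$$
\int\frac{2|\al|^2}{1+|\al|^2}\,d\nu=\al(H)=0 .
$$
Thus $\nu$ lies over the zero divisor $D$ of $\al$, where $J_\al=J_s$. The current defined by $\nu$ is therefore positive of bidimension $(1,1)$ and supported on $D$. As a limit of the cycles $f_i/\lambda_i$, it is closed and represents $H$. By the support theorem \cite[III.2.14]{De}, a closed positive current of bidimension $(1,1)$ supported on a curve is a nonnegative combination of the components of that curve. This contradicts the assumption on $H$.
\end{proof}

\section{Family GW-invariants with point constraints}

We take the virtual fundamental class from the literature, as constructed by Li and Tian \cite{LT} and used for families in \cite{BL} and \cite[Propositions 3.2 and 3.3]{L}. Here is what we use.

Let $W$ be an oriented manifold, not necessarily compact, that smoothly parameterizes symplectic forms on $X$, almost complex structures $J_w$ tamed by them, and tuples $p(w)\in X^n$. Let $\mathcal M(W)$ be the space of pairs $(w,f)$, where $f$ is a $J_w$-holomorphic stable map of genus $g$ and class $A$, with $n+k$ marked points $x_i$, such that $f(x_i)=p_i(w)$ for $i\le n$. The point conditions add finitely many equations to the Fredholm problem.
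\begin{itemize}
\item[(V1)] If $\mathcal M(W)$ is compact, it has a virtual fundamental class. Stabilization and evaluation at the last $k$ marked points push this class forward to $H_*(\CM_{g,n+k}\times X^k;\Q)$, where $\CM_{g,n+k}$ is a point in the unstable range. If the space without point conditions is also compact, imposing these conditions amounts to inserting $n$ point classes.
\item[(V2)] If $W\to[0,1]$ is a bundle with oriented fibers and $\mathcal M(W)$ is compact, then the two end fibers give the same class.
\item[(V3)] An empty moduli space gives $0$. A moduli space consisting of one map, with smooth domain and no automorphisms, at which the linearized equations are an isomorphism, gives $\pm1$ times the class of a point.
\end{itemize}

Let $p\in X^n$ be a barrier for $(J_s,\w_s)$, and take $W=\{\al\in\PH_s\ |\ \|\al\|<1\}$ with constant constraint $p$. Any sequence in $\mathcal M(W)$ has a subsequence converging to a solution through $p$ with $\|\al\|\le1$. The limit cannot have $\|\al\|=1$, so $\mathcal M(W)$ is compact. By (V1) we obtain a class
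$$
GW(s,p)\in H_{2d}(\CM_{g,n+k}\times X^k;\Q),\qquad d=g-1-K\cdot A+p_g+k-n .
$$

\begin{lemma}\label{local}
The class $GW(s,p)$ is locally constant on the open set of pairs $(s,p)$ for which $p$ is a barrier.
\end{lemma}

\begin{proof}
Join two nearby pairs by a smooth path $(s(u),p(u))$ in this open set. Let $W\to[0,1]$ be the bundle of open unit balls in the spaces $\PH_{s(u)}$. The argument just given shows that $\mathcal M(W)$ is compact, so (V2) applies.
\end{proof}

In general we do not know that the set of barriers is connected. With enough points, however, it has a distinguished component.

\begin{lemma}\label{component}
Let $h=\lfloor n/2\rfloor$. All tuples in $X^n$ whose first $h$ entries form a barrier lie in one component of the set of barriers.
\end{lemma}

\begin{proof}
Let $(P,R)$ and $(P',R')$ be two such tuples, with $P,P'\in X^h$. Since $X$ is connected, we can join them in three steps:
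$$
(P,R)\ \leadsto\ (P,P',*)\ \leadsto\ (P',P',*)\ \leadsto\ (P',R').
$$
Here $*$ is one further entry if $n$ is odd. The first block is held fixed during the first and third steps, and the second block during the second step. At every moment the tuple contains $P$ or $P'$, so it is a barrier.
\end{proof}

\begin{defn}\label{def}
We set $GW^s_{g,k}(X,A;n)=GW(s,p)$ in either of the following cases.
\begin{itemize}
\item[(i)] $A$ has type $(1,1)$, $n\ge p_g$, and $p$ is any barrier.
\item[(ii)] The first $\lfloor n/2\rfloor$ entries of $p$ form a barrier.
\end{itemize}
\end{defn}

By Lemma \ref{local}, together with Proposition \ref{b1} in case (i) and Lemma \ref{component} in case (ii), the class does not depend on $p$. When both cases occur they agree, since a tuple as in (ii) is a barrier.

\begin{proof}[Proof of Theorem \ref{main}]
Take $N=16p_g\max(1,c_2^2)$. Under hypothesis (a), Proposition \ref{b1} provides a tuple as in (i) for each $s$. Under hypothesis (b), Proposition \ref{b2} provides a barrier with at most $n/2$ entries, and adding arbitrary entries gives a tuple as in (ii). So the invariants are defined.

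Being a barrier is an open condition, so the tuple chosen for $s_0$ also serves for all nearby $s$. By Lemma \ref{local} the invariants are locally constant in $s$, hence constant.

If $A$ has type $(1,1)$, all solutions are holomorphic by Lemma \ref{hodge}. That lemma also shows that $(f,t\al)$ is a solution for every real $t$ whenever $(f,\al)$ is one. So if $C(J_s)$ is finite, every solution has $\al=0$. The restriction $\|\al\|<1$ then discards nothing, and by (V1) we recover Lee's invariants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\tau_s(A+mH)=\tau_s(A)$, so (a) follows from Theorem \ref{main}(b) with any $n_0\geq N(1+\max_s\tau_s(A)^2)$. For (b), let $U$ be as in Proposition \ref{b3}. For large $m$ we have $H+A/m\in U$. Then every tuple is a barrier for $A+mH$, for all $s$ and $g$, and Definition \ref{def}(ii) and Lemma \ref{local} apply.
\end{proof}

\begin{remark}
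Replacing $(\w,\al)$ by $(\lambda\w,\lambda\al)$ does not change $J_\al$, so the choice of radius 1 is a choice of scale for $\w$. If $C(J)$ is finite and $\lambda$ is small, all solutions lie in the open unit ball, and the construction above reduces to Lee's for any class $A$ and any $n$. For a given $\w$ and a class not of type $(1,1)$, our invariants ignore the solutions with $\|\al\|>1$, and we assert nothing about those.
\end{remark}

\section{Three examples}

In each example we compare a moduli space that is one regular point with one that is empty. Regularity comes from the following variant of \cite[Proposition A.2]{L}.

\begin{lemma}\label{reg}
Let $f:\Sigma\hookrightarrow X$ be a smooth connected complex curve with normal bundle $N_\Sigma$. Suppose that restriction $H^0(K_X)\to H^0(K_X|_\Sigma)$ is an isomorphism. Then the linearization of (\ref{eq}) at $(f,0)$ is surjective. Its kernel, modulo reparameterizations, is $H^0(N_\Sigma)$.
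\end{lemma}

\begin{proof}
By \cite[Section 1]{L}, equation (\ref{eq}) is equivalent to $\overline\partial_Jf=K_\al\,\partial_Jf\,j$, where $j$ is the complex structure of the domain. Let $D$ be the linearization of $\overline\partial_Jf$ in $(f,j)$. Its kernel modulo reparameterizations is $H^0(N_\Sigma)$. Its cokernel is $H^1(N_\Sigma)\cong H^0(K_X|_\Sigma)^*$, which has real dimension $2p_g$.

For every $j$ and every smooth map $f'$ homotopic to $f$, \cite[Proposition 1.3(b)]{L} gives
$$
\int\langle\overline\partial_Jf',\,K_\al\,\partial_Jf'\,j\rangle\,dv=\int f'^*\al=0 .
$$
Differentiating at the holomorphic map $f$ shows that $K_\al\,df\,j$ is orthogonal to the image of $D$. It is nonzero for $\al\ne0$, because $\al$ does not vanish identically along $\Sigma$. So the derivative in $\al$ maps $\PH$ injectively, hence isomorphically, to the cokernel of $D$.
\end{proof}

\bigskip\noindent{\bf K3 Surfaces}\medskip

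\noindent
It is well known that the twistor sphere joins a K3 surface to its conjugate, on which an ample class is no longer effective; Lee normalizes this sign in the proof of \cite[Theorem 4.3]{L}. We only have to keep track of $\tau$.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $H$ be a very ample class on a K3 surface. By Yau's theorem it contains a Ricci-flat K\"ahler form $\w$, which belongs to a hyperk\"ahler triple $(\w,\w',\w'')$. For $0\le\theta\le\pi$, consider the K\"ahler structure in the twistor family with form $\cos\theta\,\w+\sin\theta\,\w'$. The space $\PH_\theta$ is spanned by $\w''$ and $-\sin\theta\,\w+\cos\theta\,\w'$. For $A=mH$ with $m\geq1$ we get $\tau_\theta(A)^2=A^2\sin^2\theta$, so $T^2=A^2$. Take $g=n=1+A^2/2$ and $k=0$.

At both ends $A$ has type $(1,1)$. Nonzero forms in $\PH$ have no zeros, so all solutions there have $\al=0$ by Lemma \ref{hodge}. At $\theta=\pi$ the class $A$ has negative area, and the invariant is $0$.

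At $\theta=0$, choose a smooth connected curve $\Sigma\in|A|$. It has genus $g$ and $N_\Sigma\cong K_\Sigma$. Choose distinct points $p_1,\dots,p_g\in\Sigma$ at which evaluation on $H^0(N_\Sigma)$ is an isomorphism. Then $\Sigma$ is the only member of $|A|$ through these points. A stable map in the constrained moduli space has one component mapping isomorphically onto $\Sigma$. Any other components form contracted trees of spheres. Such a tree would carry two marked points with the same image, so there are none. The moduli space is thus a single map. By Lemma \ref{reg} and the choice of the $p_i$ it is regular, and the invariant is $\pm1$.
\end{proof}

The next two examples come from a splitting of a canonical divisor into two parts, either of which can survive a deformation.

\begin{lemma}\label{branches}
Let $X_0$ be a projective surface with $q=0$, and write $K=A+B$ in $H_2(X_0,\Z)$. Suppose that $X_0$ has two smooth projective deformations $X_s^+$ and $X_s^-$ such that, for small $s\ne0$:
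\begin{itemize}
\item[$(+)$] on $X_s^+$ the class $A$ is represented by a smooth connected curve $\Sigma$ of genus $g$, with $\Sigma^2<0$, for which $H^0(K_X)\to H^0(K_X|_\Sigma)$ is an isomorphism;
\item[$(-)$] on $X_s^-$ the class $B$ is represented by an effective divisor that is contained in no canonical divisor.
\end{itemize}
Then $A$ has type $(1,1)$ on both families. For $s\ne0$, $C(J)$ is finite, and Lee's genus $g$ invariant with no marked points is $\pm1$ on $X_s^+$ and $0$ on $X_s^-$.
\end{lemma}

\begin{proof}
The first claim holds because $K$ always has type $(1,1)$ and the condition is closed. By Lemma \ref{hodge} we need only look for holomorphic curves.

On $X_s^+$, an effective divisor of class $A$ meets $\Sigma$ negatively. It therefore contains $\Sigma$, and so equals $\Sigma$. The only stable map of genus $g$ and class $A$ is the inclusion. No nonzero $\al$ vanishes along $\Sigma$, and $H^0(N_\Sigma)=0$. By Lemma \ref{reg} the moduli space is one regular point.

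On $X_s^-$, suppose $A$ were represented by an effective divisor. Adding the divisor in $(-)$ would give an effective divisor with integral class $K$. Since $q=0$, this would be a canonical divisor, contrary to $(-)$. So the moduli space is empty.
\end{proof}

Run along $X_s^+$ to $X_0$ and then along $X_s^-$, with a parameterization that is stationary to infinite order at $X_0$. After a smooth trivialization, and with K\"ahler forms induced from the ambient space, this is a path as in Theorem \ref{sharp}(b). It remains to produce the families.

\bigskip\noindent{\bf Elliptic Surfaces}\medskip

\noindent
We adapt a classical construction of Enriques surfaces. Let $\iota$ act on $(\PP^1)^3$ by $(x,y,t)\mapsto(-x,-y,-t)$. It has eight fixed points. Let $Y$ be a smooth surface that avoids them and is defined by an $\iota$-invariant polynomial $P$ of tridegree $(2,2,4)$. Put $X=Y/\iota$.

By the Lefschetz theorem $Y$ is simply connected, so $q(X)=0$. The holomorphic 2-forms on $Y$ are spanned by the residues of $t^i\,dx\wedge dy\wedge dt/P$ for $i=0,1,2$. Only the one with $i=1$ is invariant. Hence $p_g(X)=1$, and the unique canonical divisor is $F_0+F_\infty$, where $F_0$ and $F_\infty$ are the quotients of the divisors $t=0$ and $t=\infty$. The function $t^2$ is an elliptic fibration on $X$.

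Take
$$
P_0=(x^2-1)(y^2-1)+t\,R(x,y,t),
$$
where $R$ is a general $\iota$-odd polynomial of tridegree $(2,2,3)$. The linear system spanned by such polynomials has as its base locus the four lines $x=\pm1$, $y=\pm1$ in $t=0$. These contain no fixed point of $\iota$. The surface $Y_0=\{P_0=0\}$ is smooth at the smooth points of their union. It is also smooth at the four points $(\pm1,\pm1,0)$, since $R\ne0$ there. By Bertini's theorem, $Y_0$ is smooth and avoids the fixed points.

On $X_0$ we have $F_0=\Sigma_0+\Sigma_0'$, where $\Sigma_0$ and $\Sigma_0'$ are the images of the lines $\{x=1,t=0\}$ and $\{y=1,t=0\}$. Put $A=[\Sigma_0]$ and $B=[\Sigma_0']+[F_\infty]$.

Write $P_0(1,y,s)=a_0(s)+a_1(s)y+a_2(s)y^2$, and note that $a_i(0)=0$. The invariant polynomials
$$
P_s^+=P_0-\big(a_0(s)+a_1(s)\,xy+a_2(s)\,y^2\big)
$$
define a deformation $X_s^+$ of $X_0$ for small $s$. The surface $\{P_s^+=0\}$ contains the line $\{x=1,t=s\}$, which is disjoint from its image under $\iota$. This line descends to a smooth rational curve $\Sigma_s$ of class $A$. For $s\ne0$ it is disjoint from $F_0+F_\infty$. Hence $\Sigma_s^2=-2$, the canonical form trivializes $K_X|_{\Sigma_s}$, and $(+)$ holds with $g=0$.

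The same construction with $x$ and $y$ interchanged gives a deformation $X_s^-$ in which $\Sigma_0'$ moves to a curve $\Sigma_s'$. For $s\neq0$ this curve is disjoint from the only canonical divisor. So $\Sigma_s'+F_\infty$ satisfies $(-)$.

\bigskip\noindent{\bf Surfaces of General Type}\medskip

\noindent
On a smooth quadric $V=\{v=0\}\subset\PP^3$, take smooth curves $\Sigma_0$ and $\Sigma_0'$ of bidegrees $(2,4)$ and $(4,2)$ that meet transversally. Both have degree 6 and genus 3. Their union is cut out on $V$ by a sextic form $F$.

For a general quartic form $G$, the sextic $X_0=\{F+vG=0\}$ is smooth. Indeed, Bertini's theorem applies away from $\Sigma_0\cup\Sigma_0'$. At smooth points of this curve, $F|_V$ has nonzero differential. At its finitely many nodes, $dF+G\,dv\ne0$ for general $G$. The canonical divisors of a smooth sextic are its quadric sections. Thus $p_g=10$, $q=0$, and $K=A+B$ with $A=[\Sigma_0]$ and $B=[\Sigma_0']$.

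Deform $\Sigma_0$ to genus 3 curves $\Sigma_s$ that are not hyperelliptic for $s\neq0$, and extend the line bundle $\OO(1)$. This bundle is nonspecial, so its four sections extend and embed $\Sigma_s$ in $\PP^3$. For $s\ne0$ the curve $\Sigma_s$ lies on no quadric. It is not planar; a smooth sextic curve on a quadric cone has genus 4; and one of genus 3 on a smooth quadric has bidegree $(2,4)$ or $(4,2)$, so is hyperelliptic \cite[IV.6.4.1]{Ha}.

The exact sequence
$$
0\to\OO_{\PP^3}(4)\to\mathcal I_{\Sigma_0}(6)\to\OO_V(4,2)\to0
$$
gives $H^1(\mathcal I_{\Sigma_0}(6))=0$. The restriction map $H^0(\OO_{\PP^3}(6))\to H^0(\OO_{\Sigma_s}(6))$ is therefore surjective for small $s$, and its kernels form a vector bundle. So $X_0$ deforms to smooth sextics $X_s^+\supset\Sigma_s$.

By adjunction $\Sigma_s^2=4-12=-8$. For $s\neq0$ the restriction $H^0(K_X)\to H^0(\OO_{\Sigma_s}(2))$ is injective, since $\Sigma_s$ lies on no quadric, and both spaces have dimension 10. This proves $(+)$ with $g=3$. The same construction applied to $\Sigma_0'$ gives sextics $X_s^-$ containing curves $\Sigma_s'$ of class $B$ that lie on no quadric. This is $(-)$, and the proof of Theorem \ref{sharp}(b) is complete.

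\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Let $\Sigma\in|K|$ be smooth and connected; it has genus $K^2+1$. The image of $H^0(K_X)$ in $H^0(K_X|_\Sigma)$ has dimension $p_g-1$. So $\Sigma$ is the only canonical divisor through $p_g-1$ general points of $\Sigma$. The tuples in $X^{p_g-1}$ that lie on a unique canonical divisor, which is moreover smooth and connected, therefore form a nonempty Zariski open set. Given such a tuple with distinct entries, let $f$ be the inclusion of its divisor and let $\al\ne0$ vanish along it. By Lemma \ref{hodge}, $(f,t\al)$ is a solution for every real $t$.
\end{proof}

\appendix
\section{Appendix -- Relations with reduced classes}

Kool and Thomas \cite{KT1} define reduced Gromov-Witten invariants of a projective surface when
\begin{equation}\label{KT}
\cup A:\ H^1(T_X)\to H^2(\OO_X)\quad\mbox{is surjective.}
\end{equation}
Theorem \ref{main} concerns the analytic invariants, and we do not prove a general comparison with theirs. The sextic example, however, is simple enough to be read in either theory.

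\begin{prop}
For small $s\ne0$, the sextics $X_s^+$ and $X_s^-$ of Section 4 satisfy (\ref{KT}). Their reduced genus 3 invariants in the class $A$ are $1$ and $0$ respectively.
\end{prop}

\begin{proof}
Let $X=X_s^\pm$, and let $\Sigma$ be $\Sigma_s$ or $\Sigma_s'$ accordingly. The bundle $N_{\Sigma/\PP^3}$ is a quotient of $\OO_\Sigma(1)^4$, so its first cohomology vanishes. We saw that sextic forms surject onto $H^0(\OO_\Sigma(6))$. The sequence
$$
0\to N_{\Sigma/X}\to N_{\Sigma/\PP^3}\to\OO_\Sigma(6)\to0
$$
then shows that the first order deformations of $X$ in $\PP^3$ surject onto $H^1(N_{\Sigma/X})$.

The semiregularity map $H^1(N_{\Sigma/X})\to H^2(\OO_X)$ is dual to the restriction of canonical forms to $\Sigma$, so it is an isomorphism. The composite of these two maps is $\cup[\Sigma]$; see the introduction to \cite{KT1}. Since $K$ stays of type $(1,1)$, we have $\cup A=-\cup B$. Hence (\ref{KT}) holds on both families. By the proof of Lemma \ref{branches}, the spaces of stable maps are a reduced point and the empty set, and the reduced virtual dimension is zero.
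\end{proof}

\begin{thebibliography}{KST}

\bibitem[BL]{BL} J. Bryan and N. C. Leung, {\em The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc. {\bf 13} (2000), 371--410.

\bibitem[De]{De} J.-P. Demailly, {\em Complex analytic and differential geometry}, online book, 2012.

\bibitem[Gr]{Gr} M. Gromov, {\em Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. {\bf 82} (1985), 307--347.

\bibitem[Ha]{Ha} R. Hartshorne, {\em Algebraic geometry}, Springer, 1977.

\bibitem[IS]{IS} S. Ivashkovich and V. Shevchishin, {\em Gromov compactness theorem for $J$-complex curves with boundary}, Internat. Math. Res. Notices (2000), no. 22, 1167--1206.

\bibitem[KST]{KST} M. Kool, V. Shende and R. P. Thomas, {\em A short proof of the G\"ottsche conjecture}, Geom. Topol. {\bf 15} (2011), 397--406.

\bibitem[KT1]{KT1} M. Kool and R. P. Thomas, {\em Reduced classes and curve counting on surfaces I: theory}, Algebr. Geom. {\bf 1} (2014), arXiv:1112.3069.

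\bibitem[KT2]{KT2} M. Kool and R. P. Thomas, {\em Reduced classes and curve counting on surfaces II: calculations}, Algebr. Geom. {\bf 1} (2014), arXiv:1112.3070.

\bibitem[L]{L} J. Lee, {\em Family Gromov-Witten invariants for K\"ahler surfaces}, Duke Math. J. {\bf 123} (2004), 209--233, arXiv:math/0209402.

\bibitem[LT]{LT} J. Li and G. Tian, {\em Virtual moduli cycles and Gromov-Witten invariants of general symplectic manifolds}, in Topics in symplectic 4-manifolds, International Press, 1998, 47--83.

\bibitem[Pr]{Pr} J. P. Pridham, {\em Semiregularity as a consequence of Goodwillie's theorem}, arXiv:1208.3111.

\bibitem[PW]{PW} T. Parker and J. Wolfson, {\em Pseudo-holomorphic maps and bubble trees}, J. Geom. Anal. {\bf 3} (1993), 63--98.

\bibitem[S]{S} J.-C. Sikorav, {\em Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Birkh\"auser, 1994, 165--189.

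\bibitem[Tz]{Tz} Y.-J. Tzeng, {\em A proof of the G\"ottsche-Yau-Zaslow formula}, J. Differential Geom. {\bf 90} (2012), 439--472.

\end{thebibliography}
\end{document}
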